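\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\providecommand{\R}{\mathbb R}
\providecommand{\E}{\mathsf E}
\providecommand{\e}{\mathrm e}
\providecommand{\id}{\mathrm{id}}
\providecommand{\bPhi}{\overline\Phi}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Sharp $L_1$ regularization for the Ornstein--Uhlenbeck semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider the Ornstein--Uhlenbeck semigroup $(Q_t)$ on the Gauss space
$(\R^n,\gamma_n)$ and a function $f\geq 0$ of integral $1$.
By the work of Eldan--Lee and Lehec, the set $\{Q_tf>r\}$ has measure at most
$C_t/(r\sqrt{\log r})$. We prove that
\[
\gamma_n(\{Q_tf>r\})\leq \bPhi\left(\sqrt{2\log(\sigma_t r)}\right),
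\quad \forall r>1/\sigma_t ,
\]
where $\sigma_t=\sqrt{1-\e^{-2t}}$ and $\bPhi$ is the Gaussian tail function.
This is optimal up to a factor $1-(\sigma_tr)^{-8t}$, and for $t\geq1$
it gives the best constant, $C_t=1/(2\sqrt\pi\,\sigma_t)$.
We also show that for all $t$ and $r$ the supremum of the left-hand side over $f$
is the same in every dimension. The tail bound extends to uniformly log--concave
measures and to a class of diffusions for which such an estimate was known only on the line.
\end{abstract}

\section{Introduction}
Throughout, $\gamma_n$ is the standard Gaussian measure on $\R^n$ and
$\mathcal D_n$ is the set of functions $f\geq0$ with $\int f\,d\gamma_n=1$.
We write $\varphi$ and $\Phi$ for the density and the distribution function of
$\gamma_1$, and $\bPhi=1-\Phi$. The Ornstein--Uhlenbeck semigroup is given by
Mehler's formula
\begin{equation}\label{OU}
Q_tf(x)=\int_{\R^n}f(\e^{-t}x+\sigma_t\,y)\,\gamma_n(dy),
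\qquad \sigma_t=\sqrt{1-\e^{-2t}} .
\end{equation}
Nelson's hypercontractivity theorem~\cite{nelson} says that $Q_t$ improves the
integrability of functions in $L_p(\gamma_n)$ when $p>1$. It gives no gain at $p=1$.
For $f\in\mathcal D_n$, conservation of mass and Markov's inequality show that
$\gamma_n(\{Q_tf>r\})\leq 1/r$. Talagrand~\cite{talagrand} conjectured, for the
analogous semigroup on the discrete cube, that this bound can be improved by a factor
of order $1/\sqrt{\log r}$, uniformly in the dimension.

The Gaussian problem was first studied by Ball, Barthe, Bednorz, Oleszkiewicz and
Wolff~\cite{ball-etc}, whose estimates depend on $n$.
Eldan and Lee~\cite{eldan-lee} obtained a dimension free bound, at the price of a power
of $\log\log r$. Lehec~\cite{lehec} removed that factor and proved
\begin{equation}\label{lehec}
\gamma_n(\{Q_tf>r\})\leq \frac{C_t}{r\sqrt{\log r}},
\qquad \forall n\geq1,\ f\in\mathcal D_n,\ r>1,
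\end{equation}
with $C_t=C\max(1,t^{-1})$ for a universal constant $C$
(a remark in his Section~4 allows one to replace $t^{-1}$ by $t^{-1/2}$).
The conjecture on the cube has recently been settled by Lu, Guo and Fang~\cite{lgf},
building on work of Chen and of Xiang and Zhang.
Shaposhnikov~\cite{shaposhnikov} then found a martingale proof in both settings.
It gives~\eqref{lehec} with
\begin{equation}\label{shap}
C_t=\frac1{\sqrt2\,\sigma_t},
\end{equation}
which is the best earlier estimate that we know of.

A sharp inequality was available in a special case. Gozlan, Madiman, Roberto and
Samson~\cite{gmrs}, and independently van Handel, deduced from Ehrhard's inequality
that a \emph{log--convex} $f\in\mathcal D_n$ satisfies
$\gamma_n(\{f>r\})\leq\bPhi(\sqrt{2\log r})$. In general $\log Q_tf$ is only
semi--convex, and it is shown in~\cite[Section~4]{gmrs} that their rearrangement
argument breaks down for such functions. In another direction, Gozlan, Li, Madiman,
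Roberto and Samson~\cite{glmrs} proved analogues of~\eqref{lehec} for certain
uniformly log--concave measures on the line, and left the dimension free version open.

In this paper we show that the extremal problem behind~\eqref{lehec} is
one--dimensional, we solve it up to a relative error that decays like a power of $r$,
and we obtain dimension free estimates for the measures considered in~\cite{glmrs}.
The argument differs from the previous ones. It rests on a localization principle
whose needles are themselves Gaussian measures. The idea of this principle comes from
Eldan's stochastic localization, and references are given in Section~\ref{sec-main}.

\section{Main results}
The central estimate of the paper is the following.
\begin{thm}\label{thm-main}
Let $f\in\mathcal D_n$ and $t>0$. For every $r>1/\sigma_t$,
\[
\gamma_n(\{Q_tf>r\})\leq \bPhi\left(\sqrt{2\log(\sigma_tr)}\right).
\]
\end{thm}
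To measure its accuracy, set
\[
S_n(t,r)=\sup_{f\in\mathcal D_n}\gamma_n(\{Q_tf>r\}).
\]
\begin{thm}\label{thm-dim}
For all $n\geq1$, $t>0$ and $r>1$ we have $S_n(t,r)=S_1(t,r)$.
Moreover, if $r>1/\sigma_t$ then
\begin{equation}\label{lower}
S_1(t,r)\geq\left(1-(\sigma_tr)^{-8t}\right)\bPhi\left(\sqrt{2\log(\sigma_tr)}\right).
\end{equation}
\end{thm}
We have no closed formula for $S_1(t,r)$, but for fixed $t$ these two theorems
determine its asymptotic expansion to all orders in $1/\log r$. Since
$\bPhi(a)=a^{-1}\varphi(a)(1-a^{-2}+O(a^{-4}))$, the expansion begins with
\begin{equation}\label{expansion}
r\sqrt{\log r}\;S_n(t,r)=\frac1{2\sqrt\pi\,\sigma_t}
\left(1+\frac{\log(1/\sigma_t)-1}{2\log r}+O_t\Bigl(\frac1{\log^2r}\Bigr)\right).
\end{equation}
Thus for large $r$ we gain a factor $\sqrt{2\pi}$ over~\eqref{shap}, and no more can be
gained. There is in fact an improvement for all values of the parameters.
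\begin{cor}\label{cor}
For every $t>0$, inequality~\eqref{lehec} holds with $C_t=c_0/\sigma_t$, where
$c_0=\left(\frac1{4\pi}+\frac1{2\e}\right)^{1/2}<0.52$.
For $t\geq1$ the best constant in~\eqref{lehec} is exactly
\[
C_t=\frac1{2\sqrt{\pi(1-\e^{-2t})}} .
\]
\end{cor}
The second assertion needs some restriction on $t$: by~\eqref{expansion} it fails
when $\sigma_t<1/\e$.

Following Eldan and Lee, we derive Theorem~\ref{thm-main} from a statement about
functions with a semi--convex logarithm. For $u\colon\R^n\to\R$ and $\alpha\in\R$,
the notation $\nabla^2u\geq\alpha\,\id$ means that $u-\alpha|\cdot|^2/2$ is convex,
and similarly for upper bounds. No smoothness is implied. The next lemma is well known.
\begin{lem}\label{lem-mehler}
If $f\in\mathcal D_n$ and $t>0$, then $Q_tf$ is finite and positive, and
\[
\nabla^2\log Q_tf\geq-(\sigma_t^{-2}-1)\,\id .
\]
\end{lem}
\begin{proof}
A change of variable in~\eqref{OU} gives $Q_tf(x)=\int k_t(x,y)f(y)\,\gamma_n(dy)$, where
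\begin{equation}\label{kernel}
k_t(x,y)=\sigma_t^{-n}\exp\left(\frac{|x|^2}2-\frac{|x-\e^{-t}y|^2}{2\sigma_t^2}\right).
\end{equation}
The kernel is positive and bounded in $y$. After multiplication by
$\exp((\sigma_t^{-2}-1)|x|^2/2)$ it is log--affine in $x$, and an integral of
log--convex functions is log--convex by H\"older's inequality.
\end{proof}
In the general statement the reference measure need not be Gaussian.
\begin{thm}\label{thm-gen}
Let $\nu=\e^{-V}dx$ be a probability measure on $\R^n$ and let $f$ be a positive
function with $\int f\,d\nu\leq1$. Assume that
\begin{equation}\label{hyp}
\nabla^2V\geq\kappa\,\id,\qquad \nabla^2(\log f-V)\geq-K\,\id ,
\end{equation}
where $0<\kappa\leq K$, and set $\sigma=\sqrt{\kappa/K}$. Then for every $r>1/\sigma$,
\[
\nu(\{f>r\})\leq\bPhi\left(\sqrt{2\log(\sigma r)}\right).
\]
\end{thm}
In particular, if $f\in\mathcal D_n$ satisfies $\nabla^2\log f\geq-\beta\,\id$
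with $\beta\geq0$, then
\begin{equation}\label{semi}
\gamma_n(\{f>r\})\leq\bPhi\left(\sqrt{2\log r-\log(1+\beta)}\right),
\qquad r>\sqrt{1+\beta}.
\end{equation}
Together with Lemma~\ref{lem-mehler}, this proves Theorem~\ref{thm-main}.
Inequality~\eqref{semi} appears in~\cite[Proposition~4.1]{gmrs} under the hypothesis
that the monotone rearrangement of $\log f$ is $\beta$--semi--convex. As shown there,
that hypothesis can fail for semi--convex $\log f$, even on the line.

Theorem~\ref{thm-gen} also applies to other semigroups.
\begin{thm}\label{thm-diff}
Let $\nu=\e^{-V}dx$ be a probability measure on $\R^n$, where $V$ is smooth and
\[
\kappa\,\id\leq\nabla^2V\leq\Lambda\,\id,\qquad
\nabla^2\left(\tfrac12|\nabla V|^2-\Delta V\right)\leq\omega^2\,\id ,
\]
with $\Lambda,\omega\geq\kappa>0$. Let $(P_t)$ be the Markov semigroup with generator
$\Delta-\langle\nabla V,\nabla\rangle$. Fix $t>0$ and set
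\[
\sigma=\left(\frac{2\kappa}{\Lambda+\omega\coth(\omega t)}\right)^{1/2}.
\]
Then for every $f\geq0$ with $\int f\,d\nu=1$ and every $r>1/\sigma$,
\[
\nu(\{P_tf>r\})\leq\bPhi\left(\sqrt{2\log(\sigma r)}\right).
\]
\end{thm}
For $\nu=\gamma_n$ one can take $\kappa=\Lambda=\omega=1$, and then $\sigma=\sigma_t$.
The hypotheses pass to product measures with the same constants. For instance, they
hold uniformly in $n$ for $V(x)=\sum_i\bigl(x_i^2/2+\sqrt{1+x_i^2}\bigr)+\mathrm{const}$.

We now give the example that shows the sharpness of Theorem~\ref{thm-main}.
It is a Dirac mass, in place of the exponential functions used in~\cite{lehec}.
\begin{proof}[Proof of~\eqref{lower}]
Let $n=1$, $a=\sqrt{2\log(\sigma_tr)}$ and $y_0=\e^ta$. Let $f_\varepsilon\in\mathcal D_1$
be proportional to the indicator of $[y_0,y_0+\varepsilon]$. As $\varepsilon\to0$,
the function $Q_tf_\varepsilon$ converges pointwise to $k_t(\cdot,y_0)$.
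By~\eqref{kernel},
\[
k_t(x,y_0)>r\iff \sigma_t^2(x^2-a^2)>(x-a)^2\iff a<x<\lambda a,
\]
where $\lambda=(1+\sigma_t^2)/(1-\sigma_t^2)=2\e^{2t}-1\geq1+4t$.
So Fatou's lemma gives $S_1(t,r)\geq\bPhi(a)-\bPhi(\lambda a)$. The Mills ratio
\begin{equation}\label{mills}
M(s)=\frac{\bPhi(s)}{\varphi(s)}=\int_0^\infty\e^{-sz-z^2/2}\,dz
\end{equation}
is decreasing on $\R$. Hence
$\bPhi(\lambda a)\leq\e^{-(\lambda^2-1)a^2/2}\,\bPhi(a)\leq(\sigma_tr)^{-8t}\,\bPhi(a)$.
\end{proof}
The corollary follows from Theorem~\ref{thm-main} and~\eqref{lower} by calculus.
\begin{proof}[Proof of Corollary~\ref{cor}]
Write $\sigma=\sigma_t$. If $\sigma^2\log r\leq c_0^2$, the first assertion follows from
Markov's inequality. Otherwise, since $\log x\leq x/\e$,
\[
\log(\sigma r)\geq\log r-\frac1{2\e\sigma^2}
\geq\left(1-\frac1{2\e c_0^2}\right)\log r=\frac{\log r}{4\pi c_0^2}>0 .
\]
Theorem~\ref{thm-main} and the bound $\bPhi(a)\leq\varphi(a)/a$ then give
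\[
\gamma_n(\{Q_tf>r\})\leq\frac1{2\sqrt\pi\,\sigma r\sqrt{\log(\sigma r)}}
\leq\frac{c_0}{\sigma r\sqrt{\log r}} .
\]

Now let $t\geq1$. By~\eqref{expansion}, no constant smaller than $1/(2\sqrt\pi\,\sigma)$
is admissible. To see that this one is, note that
\[
\delta:=\log(\sigma^{-2})\leq\sigma^{-2}-1\leq\frac1{\e^2-1}\leq\frac1{2\pi}.
\]
If $r\leq1/\sigma$ then $4\pi\sigma^2\log r\leq2\pi\delta\leq1$, and Markov's inequality
is enough. If $r>1/\sigma$ then $a=\sqrt{2\log(\sigma r)}$ satisfies $a^2+\delta=2\log r$,
so by Theorem~\ref{thm-main} it suffices to check that
\[
D(a)=\frac{\varphi(a)}{\sqrt{a^2+\delta}}-\bPhi(a)\geq0,\qquad\forall a\geq0 .
\]
With $y=a^2+\delta$ we have $D'(a)=\varphi(a)\left(1-a(y+1)y^{-3/2}\right)$.
This has the sign of
\[
y^3-(y-\delta)(y+1)^2=\delta-(1-2\delta)y-(2-\delta)y^2,
\]
which is a decreasing function of $a$. So $D$ first increases and then decreases.
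As $D(0)=(2\pi\delta)^{-1/2}-1/2>0$ and $D(+\infty)=0$, we get $D\geq0$.
\end{proof}
\begin{rem}
The first part of this proof also applies to Theorems~\ref{thm-gen} and~\ref{thm-diff},
and bounds the corresponding tails by $c_0/(\sigma r\sqrt{\log r})$ for all $r>1$.
For example, if $\kappa\,\id\leq\nabla^2V\leq\Lambda\,\id$,
$\nabla^2\log f\geq-\beta\,\id$ and $\int f\,d\nu=1$, with $\kappa>0$ and $\beta\geq0$, then
\[
\nu(\{f>r\})\leq c_0\sqrt{\frac{\Lambda+\beta}\kappa}\;\frac1{r\sqrt{\log r}},
\qquad r>1 .
\]
In~\cite[Section~2]{glmrs} this is proved for $n=1$, $V$ even and $r\geq2$, with
the constant $(\Lambda+\beta)/\kappa$. The regularization theorem for $(P_t)$ given
there is also restricted to $n=1$.
\end{rem}
It remains to prove Theorem~\ref{thm-gen}, the identity $S_n=S_1$, and
Theorem~\ref{thm-diff}.

\section{Preliminaries: semi--convexity and rearrangement}
Let $g$ be a positive function on $\R^n$ with $\nabla^2\log g\geq-\beta\,\id$.
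A finite convex function has a subgradient at every point. So for every $x$ there is
a vector $b=b(x)$, locally bounded in $x$, such that
\begin{equation}\label{tangent}
g(z)\geq g_x(z):=g(x)\exp\left(\langle b,z-x\rangle-\frac\beta2|z-x|^2\right),
\qquad\forall z\in\R^n .
\end{equation}
We call $g_x$ a \emph{tangent Gaussian} of $g$ at $x$.

On the line, tangent Gaussians give two pointwise estimates. The first is
from~\cite[Lemma~2.1]{gmrs}, and the second is the Bakry--Ledoux isoperimetric
inequality~\cite{bakry-ledoux} for half--lines. We include the short proofs.
\begin{lem}\label{lem-point}
Let $p$ and $q$ be positive functions on $\R$, let $x\in\R$ and let $\sigma>0$.
\begin{enumerate}
\item[(i)] If $(\log p)''\geq-\sigma^{-2}$ and $\int_\R p\leq1$, then
$p(x)\leq1/(\sigma\sqrt{2\pi})$.
\item[(ii)] If $(\log q)''\leq-1$, $\int_\R q=1$ and $\int_{-\infty}^xq=\Phi(c)$,
then $q(x)\geq\varphi(c)$.
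\end{enumerate}
\end{lem}
\begin{proof}
Integrating~\eqref{tangent} gives
$1\geq p(x)\int_\R\e^{bz-z^2/(2\sigma^2)}dz\geq p(x)\,\sigma\sqrt{2\pi}$, which is (i).
In case (ii) there is $b\in\R$ such that $q(x+z)\leq q(x)\,\e^{bz-z^2/2}$ for all $z$.
Integrating over $z<0$ and over $z>0$ we get, with $M$ as in~\eqref{mills},
\[
\varphi(c)M(-c)\leq q(x)M(b),\qquad \varphi(c)M(c)\leq q(x)M(-b).
\]
Since $M$ is decreasing, (ii) follows from the first inequality if $b\geq-c$ and from
the second one otherwise.
\end{proof}
We also need Ehrhard's inequality~\cite{ehrhard}, but only for intervals.
It states that if $I,J\subset\R$ are intervals of positive length and $\theta\in(0,1)$, then
\[
\Phi^{-1}\bigl(\gamma_1(\theta I+(1-\theta)J)\bigr)\geq
\theta\,\Phi^{-1}(\gamma_1(I))+(1-\theta)\,\Phi^{-1}(\gamma_1(J)).
\]
The following consequence goes back to Ehrhard and is the main tool of~\cite{gmrs}.
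\begin{lem}\label{lem-ehrhard}
For every convex $u\colon\R\to\R$ there is a convex non--decreasing function
$u^*\colon\R\to\R$ which has the same law as $u$ under $\gamma_1$.
\end{lem}
\begin{proof}
The function $u^*(z)=\inf\{s:\gamma_1(\{u\leq s\})\geq\Phi(z)\}$ is finite,
non--decreasing and has the right law. Its epigraph is
$\{(z,s):z\leq\Phi^{-1}(\gamma_1(\{u\leq s\}))\}$. This set is convex by Ehrhard's
inequality and the inclusion
\[
\theta\{u\leq s\}+(1-\theta)\{u\leq s'\}\subset\{u\leq\theta s+(1-\theta)s'\}.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec-main}
There are two ingredients. The first reduces a pair of Gaussian integral
inequalities on $\R^n$ to the same inequalities on a line.
\begin{prop}\label{prop-loc}
Let $F,G\colon\R^n\to\R$ be bounded and lower semi--continuous, with
$\int F\,d\gamma_n>0$ and $\int G\,d\gamma_n>0$. Then there are $m,w\in\R^n$ with
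$|w|\leq1$ such that
\[
\int_\R F(m+zw)\,\gamma_1(dz)>0\quad\text{and}\quad\int_\R G(m+zw)\,\gamma_1(dz)>0 .
\]
\end{prop}
\begin{rem}
The statement is modeled on the localization lemma of Lov\'asz and
Simonovits~\cite{ls}. Their needles carry an additional log--concave weight, which
would destroy the second condition in~\eqref{hyp}. Needles with Gaussian weights arise
from Eldan's stochastic localization~\cite{eldan}, when the process is driven only in
directions that leave one given integral unchanged. This device is known: see Eldan,
Koehler and Zeitouni~\cite{ekz} and Kook and Vempala~\cite[Section~4.2]{kv}, as well as
Klartag~\cite{klartag} for a related decomposition of the Gaussian measure.
Our proof is a deterministic version of it.
\end{rem}
The second ingredient is Theorem~\ref{thm-gen} on the line, written in terms of
Lebesgue densities.
\begin{prop}\label{prop-1d}
Let $\sigma\in(0,1]$ and let $p,q$ be positive functions on $\R$ such that
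\[
\int_\R p\leq1=\int_\R q,\qquad(\log p)''\geq-\sigma^{-2},\qquad(\log q)''\leq-1 .
\]
Then for every $r>1/\sigma$,
\[
\int_{\{p\geq rq\}}q\leq\bPhi\left(\sqrt{2\log(\sigma r)}\right).
\]
\end{prop}
These propositions are proved in the next two sections. Let us first put them to use.
\begin{proof}[Proof of Theorem~\ref{thm-gen}]
The bound is continuous in $K$, so we may assume $K>\kappa$. After a dilation and a
translation we may also assume that $\kappa=1$ and that $V$ attains its minimum at $0$.
Then $V(x)\geq V(0)+|x|^2/2$, so the positive log--concave function
$h=d\nu/d\gamma_n$ is bounded. The function $g=fh$ satisfies
\begin{equation}\label{hyp-g}
\int g\,d\gamma_n\leq1,\qquad\nabla^2\log g\geq-\beta\,\id,
\qquad\text{where }\beta=\sigma^{-2}-1>0 .
\end{equation}
We must show that $\nu(\{g>rh\})\leq\alpha$, where $\alpha=\bPhi(\sqrt{2\log(\sigma r)})$.

Let $(x_i)$ be a dense sequence in $\R^n$ and, with the notation~\eqref{tangent}, let
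\[
g^{(k)}=\frac k{k+1}\,\max_{i\leq k}g_{x_i}.
\]
Each $g^{(k)}$ is bounded because $\beta>0$. It satisfies~\eqref{hyp-g}, and its
integral is strictly less than $1$. Since $g$ is continuous and $b(x)$ is locally
bounded, $g^{(k)}$ increases pointwise to $g$. Hence the sets $\{g^{(k)}>rh\}$ increase
to $\{g>rh\}$, and we may assume that $g$ is bounded and that $\int g\,d\gamma_n<1$.

Suppose that the open set $A=\{g>rh\}$ has $\nu(A)>\alpha$. Then
Proposition~\ref{prop-loc} applies to
\[
F=(\mathbf 1_A-\alpha)\,h,\qquad G=h-g ,
\]
and provides $m$ and $w$. Let $N=\int h(m+zw)\,\gamma_1(dz)$ and
\[
p(z)=N^{-1}g(m+zw)\,\varphi(z),\qquad q(z)=N^{-1}h(m+zw)\,\varphi(z).
\]
We have $(\log q)''\leq-1$ and $(\log p)''\geq-1-\beta|w|^2\geq-\sigma^{-2}$.
The inequality for $G$ reads $\int p<1=\int q$, and the inequality for $F$ reads
$\int_{\{p>rq\}}q>\alpha$. This contradicts Proposition~\ref{prop-1d}.
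\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm-dim}]
We have already proved~\eqref{lower}, and functions of one coordinate show that
$S_n\geq S_1$. For the converse, let $f\in\mathcal D_n$ and
$\alpha<\gamma_n(\{Q_tf>r\})$. Set $f_k=\frac k{k+1}\min(f,k)$. By monotone convergence,
for $k$ large the bounded continuous function $g=Q_tf_k$ satisfies
$\gamma_n(\{g>r\})>\alpha$. Also $\int g\,d\gamma_n<1$. Apply
Proposition~\ref{prop-loc} to $F=\mathbf 1_{\{g>r\}}-\alpha$ and $G=1-g$.
We find that $\bar g(z)=g(m+zw)$ satisfies
\[
\gamma_1(\{\bar g>r\})>\alpha,\qquad\int\bar g\,d\gamma_1<1 .
\]
Since $|w|\leq1$, the measure $\gamma_n$ is the law of $Yw+Y'$, where $Y$ has law
$\gamma_1$ and $Y'$ is an independent centered Gaussian vector with covariance
$\id-ww^{\mathsf T}$. Therefore
\[
\bar g(z)=\E\left[f_k\left(\e^{-t}m+(\e^{-t}z+\sigma_tY)\,w+\sigma_tY'\right)\right]
=Q_t\bar f(z),
\]
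where $\bar f(s)=\E[f_k(\e^{-t}m+sw+\sigma_tY')]$. The function $\bar f$ is non--negative
and $\int\bar f\,d\gamma_1=\int\bar g\,d\gamma_1<1$. Adding a positive constant turns it
into an element of $\mathcal D_1$. Hence $S_1(t,r)>\alpha$, and $S_1\geq S_n$ follows.
\end{proof}

\section{Proof of the localization principle}
We prove Proposition~\ref{prop-loc}. A bounded lower semi--continuous function is an
increasing limit of bounded continuous functions, so we may assume that $F$ and $G$
are continuous.

Let $\mathcal S$ be the compact set of symmetric $n\times n$ matrices $\Sigma$ with
$0\leq\Sigma\leq\id$. For $(m,\Sigma)\in\R^n\times\mathcal S$, let $\widehat F(m,\Sigma)$
and $\widehat G(m,\Sigma)$ be the integrals of $F$ and $G$ against the Gaussian measure
with mean $m$ and covariance $\Sigma$. These functions are bounded, and they are
continuous by dominated convergence, since
$\widehat F(m,\Sigma)=\int F(m+\Sigma^{1/2}x)\,\gamma_n(dx)$. Define
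\[
\Psi(m,\Sigma)=\min\bigl(\widehat F(m,\Sigma),\widehat G(m,\Sigma)\bigr)
-\varepsilon\left(|m|^2+2\operatorname{tr}\Sigma\right),
\]
where $\varepsilon>0$ is so small that $\Psi(0,\id)>0$. As $\Psi$ tends to $-\infty$
when $|m|\to\infty$, it attains its maximum at some point $(m,\Sigma)$. The maximum is
positive, so $\widehat F(m,\Sigma)>0$ and $\widehat G(m,\Sigma)>0$. It is enough to show
that $\Sigma$ has rank at most one, for then $\Sigma=ww^{\mathsf T}$ with $|w|\leq1$.

Suppose that $\Sigma$ has rank $k\geq2$. Write $\Sigma=TT^{\mathsf T}$, where
$T\colon\R^k\to\R^n$ is linear and injective, and let $Z$ have law $\gamma_k$.
Since $k\geq2$, there is a unit vector $\theta\in\R^k$ orthogonal to the vector
$\E[(F-G)(m+TZ)\,Z]$. In other words,
\begin{equation}\label{same-slope}
\E\left[F(m+TZ)\langle Z,\theta\rangle\right]
=\E\left[G(m+TZ)\langle Z,\theta\rangle\right]=:c .
\end{equation}
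Let $v=T\theta$, which is not zero. For $|s|\leq1/2$ set
\[
m_s=m+sv,\qquad
\Sigma_s=\Sigma-s^2vv^{\mathsf T}=T(\id-s^2\theta\theta^{\mathsf T})T^{\mathsf T}.
\]
Then $\Sigma_s\in\mathcal S$. The Gaussian measure on $\R^k$ with mean $s\theta$ and
covariance $\id-s^2\theta\theta^{\mathsf T}$ has density
$z\mapsto L(s,\langle z,\theta\rangle)$ with respect to $\gamma_k$, where
\[
L(s,y)=\frac1{\sqrt{1-s^2}}\exp\left(\frac{y^2}2-\frac{(y-s)^2}{2(1-s^2)}\right).
\]
Hence $\widehat F(m_s,\Sigma_s)=\E[F(m+TZ)\,L(s,\langle Z,\theta\rangle)]$, and likewise
for $G$. For fixed $y$ we have $\log L(s,y)=sy-s^2y^2/2+O(|s|^3)$, so that
\[
L(0,y)=1,\qquad\partial_sL(0,y)=y,\qquad\partial_s^2L(0,y)=0 .
\]
Moreover, for $|s|\leq1/2$ the quantity $|\partial_s^3L(s,y)|$ is at most
$C(1+y^6)\,\e^{|y|/2}$, which is $\gamma_1$--integrable. Taylor's formula
and~\eqref{same-slope} now give
\[
\begin{split}
\widehat F(m_s,\Sigma_s)&=\widehat F(m,\Sigma)+cs+O(|s|^3),\\
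\widehat G(m_s,\Sigma_s)&=\widehat G(m,\Sigma)+cs+O(|s|^3).
\end{split}
\]
On the other hand,
\[
|m_s|^2+2\operatorname{tr}\Sigma_s
=|m|^2+2\operatorname{tr}\Sigma+2s\langle m,v\rangle-s^2|v|^2 .
\]
Averaging over $\pm s$ cancels the linear terms, and we obtain
\[
\frac{\Psi(m_s,\Sigma_s)+\Psi(m_{-s},\Sigma_{-s})}2
=\Psi(m,\Sigma)+\varepsilon|v|^2s^2+O(|s|^3).
\]
For small $s\neq0$ this exceeds the maximum of $\Psi$, a contradiction. \qed

\section{Proof of Proposition~\ref{prop-1d}}
Let $\nu$ be the probability measure with density $q$ and let
$a=\sqrt{2\log(\sigma r)}>0$. The pointwise estimates of Lemma~\ref{lem-point} will show
that $\{p\geq rq\}$ lies in two tails, each of measure at most $\bPhi(a)$.
This already proves the proposition up to a factor $2$. We then remove that factor by
merging the two tails into one.

\medskip\noindent
\emph{Step 1: each tail separately.}
Suppose that $p(x)\geq rq(x)$ and write $\nu((-\infty,x])=\Phi(c)$.
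By Lemma~\ref{lem-point},
\[
\varphi(c)\leq q(x)\leq\frac{p(x)}r\leq\frac1{\sigma r\sqrt{2\pi}}=\varphi(a),
\]
so $|c|\geq a$. In particular the median of $\nu$ belongs to the open set $\{p<rq\}$.
Let $J=(x,y)$ be the connected component of this set which contains the median.
At a finite endpoint of $J$ we have $p=rq$, and therefore
\[
\nu((-\infty,x))\leq\bPhi(a),\qquad\nu((y,+\infty))\leq\bPhi(a).
\]
It is enough to prove that
\begin{equation}\label{goal}
\nu(J)\geq\Phi(a),
\end{equation}
and we have just done so when $J$ is unbounded. From now on $x$ and $y$ are finite.

\medskip\noindent
\emph{Step 2: reduction to $\sigma=1$.}
We claim that there is a positive function $\tilde p$ such that
\begin{equation}\label{ptilde}
(\log\tilde p)''\geq-1,\qquad\int_\R\tilde p\leq1,\qquad
\tilde p(x)\geq\sigma p(x),\qquad\tilde p(y)\geq\sigma p(y).
\end{equation}
Let $p_x,p_y\leq p$ be tangent Gaussians of $p$ at $x$ and $y$, given
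by~\eqref{tangent} with $\beta=\sigma^{-2}$. Dilate each of them about its point of contact:
\[
G_x(z)=\sigma\,p_x\bigl(x+\sigma(z-x)\bigr),\qquad
G_y(z)=\sigma\,p_y\bigl(y+\sigma(z-y)\bigr).
\]
Both functions have integral at most $1$, and $(\log G_x)''=(\log G_y)''=-1$.
Also $G_x(x)=\sigma p(x)$ and $G_y(y)=\sigma p(y)$.
If $G_x(y)\geq G_y(y)$ we take $\tilde p=G_x$, and if $G_y(x)\geq G_x(x)$ we take
$\tilde p=G_y$. In the remaining case the affine function $\log(G_y/G_x)$ is negative
at $x$ and positive at $y$, so it vanishes at some $z_0\in(x,y)$. We then take
$\tilde p=\max(G_x,G_y)$. Only the integral needs checking, and
\[
\int_\R\tilde p=\int_{-\infty}^{z_0}G_x+\int_{z_0}^{+\infty}G_y
\leq\int_{-\infty}^{x+\sigma(z_0-x)}p+\int_{y-\sigma(y-z_0)}^{+\infty}p\leq1,
\]
because $x+\sigma(z_0-x)\leq z_0\leq y-\sigma(y-z_0)$. This proves~\eqref{ptilde}.

The pair $(\tilde p,q)$ satisfies the hypotheses of the proposition with
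$(\sigma,r)$ replaced by $(1,\sigma r)$, and this does not change $a$.
The set $\tilde J=\{\tilde p<\sigma rq\}$ is an open interval, since $\log(\tilde p/q)$
is convex. It contains the median of $\nu$ by Step~1, and by~\eqref{ptilde} it contains
neither $x$ nor $y$. So $\tilde J\subset J$, and it suffices to prove~\eqref{goal}
for $\tilde J$. We may thus assume that $\sigma=1$ and that $J=(x,y)=\{p<rq\}$ is bounded.

\medskip\noindent
\emph{Step 3: merging the tails.}
Let $g=p/\varphi$ and $h=q/\varphi$. Then $g$ is log--convex and $h$ is log--concave.
Translating $p$, $q$ and $J$ by $\tau$ preserves the problem and adds $\tau(y-x)$ to
$\log h(y)-\log h(x)$. We may therefore assume that $h(x)=h(y)=:\lambda$, and then
$g(x)=g(y)=r\lambda$. Write
\[
g=r\lambda\,\e^{u},\qquad h=\lambda\,\e^{-v}.
\]
The functions $u$ and $v$ are convex and vanish at $x$ and $y$. So both are non--positive
on $J$ and non--negative outside $J$.

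Define $b$ by $\gamma_1(J)=\Phi(b)$, and let $u^*,v^*$ be given by
Lemma~\ref{lem-ehrhard}. We have
\[
\gamma_1(\{u^*<0\})\leq\Phi(b)\leq\gamma_1(\{u^*\leq0\}),
\]
because the same is true of $u$. Since $u^*$ is non--decreasing, it is non--positive on
$(-\infty,b)$ and non--negative on $(b,+\infty)$, and $u^*(b)=0$ by continuity.
The same holds for $v^*$. Set
\[
p^*=r\lambda\,\e^{u^*}\varphi,\qquad q^*=\lambda\,\e^{-v^*}\varphi .
\]
These functions have the same integrals as $p$ and $q$. As $u^*$ and $v^*$ are convex,
the pair $(p^*,q^*)$ satisfies the hypotheses of the proposition with $\sigma=1$.
The ratio $p^*/q^*=r\,\e^{u^*+v^*}$ is non--decreasing and equals $r$ at $b$. So
$\{p^*<rq^*\}$, which is non--empty by Step~1, is a half--line contained in
$(-\infty,b)$. The unbounded case of~\eqref{goal} gives
\[
\int_{-\infty}^bq^*\geq\Phi(a).
\]
Finally, by the sign properties of $v$ and $v^*$ and the equality of their laws,
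\[
\begin{split}
\nu(J)=\lambda\int_J\e^{-v}\,d\gamma_1
&=\lambda\,\Phi(b)+\lambda\int_\R(\e^{-v}-1)_+\,d\gamma_1\\
&=\lambda\,\Phi(b)+\lambda\int_\R(\e^{-v^*}-1)_+\,d\gamma_1=\int_{-\infty}^bq^* .
\end{split}
\]
This proves~\eqref{goal}. \qed

\section{Proof of Theorem~\ref{thm-diff}}
By monotone convergence it is enough to treat bounded $f\geq0$ with
$0<\int f\,d\nu\leq1$. The measure $\nu$ is invariant, so by Theorem~\ref{thm-gen} we only
need to show that $P_tf$ is positive and that
\begin{equation}\label{loghess}
\nabla^2(\log P_tf-V)\geq-K\,\id,\qquad
\text{where }K=\frac{\Lambda+\omega\coth(\omega t)}2\geq\kappa .
\end{equation}
This is a variant of the log--Hessian estimate of~\cite[Section~2]{glmrs}. We use their
method, which is to compare the diffusion with an Ornstein--Uhlenbeck process.

Let $(B_s)$ be a standard Brownian motion in $\R^n$ and let
\[
dY_s^x=\sqrt2\,dB_s-\omega Y_s^x\,ds,\qquad Y_0^x=x .
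\]
Set $U(x)=V(x)-\omega|x|^2/2$. The diffusion associated with $(P_t)$ has the additional
drift $-\nabla U$. Both drifts are Lipschitz, so Girsanov's theorem
(see~\cite[Chapters~6 and~7]{liptser}) gives
\[
P_tf(x)=\E\left[f(Y_t^x)\exp\left(-\frac1{\sqrt2}\int_0^t\langle\nabla U(Y_s^x),dB_s\rangle
-\frac14\int_0^t|\nabla U(Y_s^x)|^2\,ds\right)\right].
\]
In particular $P_tf>0$. Applying It\^o's formula to $U(Y_s^x)$ we rewrite this as
\begin{equation}\label{fk}
P_tf(x)=\e^{U(x)/2}\,\E\left[(f\e^{-U/2})(Y_t^x)
\exp\left(\frac12\int_0^tW(Y_s^x)\,ds\right)\right],
\end{equation}
where
\[
W=\Delta U-\omega\langle x,\nabla U\rangle-\tfrac12|\nabla U|^2
=\tfrac12\omega^2|x|^2-n\omega-\left(\tfrac12|\nabla V|^2-\Delta V\right).
\]
By assumption $W$ is convex.

Let $b_s=\sinh(\omega s)/\sinh(\omega t)$ and $a_s=\e^{-\omega s}-b_s\e^{-\omega t}$.
A covariance computation shows that the Gaussian process $\xi_s=Y_s^0-b_sY_t^0$,
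$s\leq t$, is independent of $Y_t^0$. Since $Y_s^x=\e^{-\omega s}x+Y_s^0$, we have
\[
Y_s^x=a_sx+b_sY_t^x+\xi_s .
\]
The vector $Y_t^x$ has mean $\e^{-\omega t}x$ and covariance
$\omega^{-1}(1-\e^{-2\omega t})\,\id$. So its density at $y$ has the form
$\e^{-\eta|x|^2/2}\,\ell(x,y)$, where $\eta=\omega/(\e^{2\omega t}-1)$ and $\ell$ is
log--affine in $x$. Conditioning on $Y_t^x$ in~\eqref{fk} yields
$P_tf(x)=\e^{U(x)/2-\eta|x|^2/2}H(x)$, with
\[
H(x)=\int_{\R^n}(f\e^{-U/2})(y)\,\ell(x,y)\,
\E\left[\exp\left(\frac12\int_0^tW(a_sx+b_sy+\xi_s)\,ds\right)\right]dy .
\]
The function $H$ is finite because $P_tf$ is bounded, and it is log--convex as an
integral of log--convex functions. Since $\omega+2\eta=\omega\coth(\omega t)$, we arrive at
\[
\log P_tf(x)-V(x)=\log H(x)-\frac12V(x)-\frac{\omega\coth(\omega t)}4\,|x|^2 .
\]
Now~\eqref{loghess} follows from $\nabla^2V\leq\Lambda\,\id$. \qed

\end{document}
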